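# Single Spin Measurement without Measurement-Induced Spin Flips using a Closed Two Electron System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that two electrons monitored by a single electron transistor (SET) can measure a single electron or nuclear spin without flipping it, although their exchange or hyperfine coupling to that spin does not commute with the measured quantity. The pair starts in the singlet ground state of a Te double donor in Si, never touches a reservoir, and is brought back to the donor before the measurement ends. If the total spin along the field is conserved, the flip probability is then exactly zero for any coupling strength, bias waveform and charge noise. In reservoir-based readout, by comparison, one electron transfer flips a $^{125}$Te nucleus with probability $4\times10^{-3}$ at 1 T. We prove that the pair can always be brought back, in at most five cycles on average under classical noise and dephasing. We also prove that the bias alone can perform a projective measurement of a spin of any size, unless all the Zeeman splittings are equal. Neither microwaves nor polarized electrons are needed. For a spin 1/2 nucleus the protection survives static spin orbit coupling at suitable field orientations, and we estimate the errors that remain.

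PACS numbers: 85.35.Gv, 76.30.-v, 03.67.Lx

## 1. Introduction

A spin measurement is most useful when it can be repeated. If the spin survives, a weak signal can be accumulated until the answer is certain, and the measurement also prepares the spin for later use. Kane *et al.* [1] proposed to detect single spins through the Pauli Principle, by watching with a SET whether two electrons can share a Te donor in Si. Their scheme requires polarized electrons, and hence a Zeeman energy of about $10kT$ or more.

Repeatable, or quantum nondemolition (QND), readout has since been demonstrated for donor nuclei [2] and for electrons in quantum dots [3,4]. The target spin is coupled to auxiliary electrons, which are measured and then reset. The coupling is a Heisenberg interaction $A\,\mathbf I\cdot\mathbf S$, and its flip-flop terms disturb the target. Joecker *et al.* [5] showed that loading an electron of opposite spin from a reservoir flips a spin 1/2 target with probability

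$$
s^2=\frac12\left(1-\frac{|\Lambda|}{\sqrt{\Lambda^2+A^2}}\right), \tag{1}
$$

where $\Lambda$ is the difference between the two Zeeman splittings. This "ionization shock" is $2.5\times10^{-3}$ for a typical exchange-coupled pair with $A/\Lambda=0.1$, and is $1/2$ for identical spins. The adaptive protocol of Vaartjes *et al.* [6] lowers the cost of a complete measurement to about one ionization, but does not remove it.

Here we remove this error altogether. The probe is the two electron system of Ref. [1], operated so that it *begins and ends* with both electrons on the donor. In between, the target may flip with probability of order one. Every such flip has been undone by the time the electrons are back. Our results are as follows.

1. If the total spin along the field is conserved, the target is restored exactly, whatever the bias waveform and the environment (Sec. 5).
2. The return of the electrons is certain, so no runs are discarded (Sec. 6).
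3. Simple waveforms give a finite signal from an electron or a nucleus, even for $\Lambda=0$. The error then falls exponentially with repetition and has no floor (Secs. 7 and 8).
4. For a spin of any size, a projective measurement by the bias alone is possible if and only if the three Zeeman splittings are not all equal (Sec. 9).

The closest earlier idea is due to Bulaevskii *et al.* [7]. They observed that a Cooper pair passing a localized spin leaves it unflipped because the pair carries no spin. Their result holds to second order in tunneling, for pairs that are broken only virtually, and real quasiparticles do flip the spin. We treat a pair that is really broken, for an arbitrary time and at any coupling strength. Nakajima *et al.* [3] used a singlet as the probe, but renewed it from a reservoir. Kane *et al.* noted that their Hamiltonian conserves the total spin along the field, and applied it to polarized electrons. It is also known that commutation with the coupling is sufficient rather than necessary for a QND measurement [8]. Other proposals for nuclear readout rely on weak stroboscopic coupling [9], on transport at high field [10], or on a microwave cavity [11].

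## 2. Experimental Configuration

We keep the device of Ref. [1] and take its parameters from that paper. A Te donor lies about 125 Å below a Si/SiO$_2$ interface, underneath the SET island. The neutral donor holds two electrons in a singlet bound by 200 meV, and its triplet states are more than 150 meV higher. A bias moves one electron to the interface, with a tunneling amplitude $t/h$ of about 1 GHz. The other electron is bound by 400 meV and stays in place. The SET distinguishes the two charge configurations, and no electron enters or leaves the system.

The target spin $\mathbf I$ can be of two kinds.

* It can be the donor nucleus. For $^{125}$Te, $I=1/2$ and $|A|/h=3.6$ GHz, so that Eq. (1) gives $s^2=4\times10^{-3}$ at 1 T.
* It can be a third electron, held in a neighboring dot and exchange coupled to the interface electron. The Te isotope is then chosen to have no nuclear spin.

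In both cases the target is coupled to one member of the separated pair, which we call electron 1. It is decoupled when both electrons are on the donor.

## 3. Model Hamiltonian

Let $|D\rangle$ be the singlet on the donor, and let $|S\rangle$, $|T_0\rangle$ and $|T_\pm\rangle$ be the singlet and triplets of the separated pair. We write $P=|D\rangle\langle D|$ and $Q=1-P$, and set $\hbar=1$. With the field along $z$, the Hamiltonian is

$$
H=\Delta P+t\big(|D\rangle\langle S|+|S\rangle\langle D|\big)+Q\big(\omega_1S_{1z}+\omega_2S_{2z}+A\,\mathbf I\cdot\mathbf S_1\big)Q+\omega_II_z . \tag{2}
$$

The bias controls $\Delta$. We assume that $t$ and $A$ are nonzero, but not that either is small.

The operator $F_z=I_z+Q(S_{1z}+S_{2z})Q$ commutes with $H$. We call its eigenspace with eigenvalue $m$ "sector $m$". For $|m|\le I$ the sector is spanned by

$$
|D,m\rangle,\quad |S,m\rangle,\quad |T_0,m\rangle,\quad |T_-,m+1\rangle,\quad |T_+,m-1\rangle , \tag{3}
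$$

where the second label is $I_z$. One of the last two states is absent when $m=\pm I$. The dimension $d$ of a sector is therefore at most 5, and is 4 for a spin 1/2.

The term $\omega_IF_z$ is a constant within each sector. Subtracting it leaves

$$
H'=\Delta P+t\big(|D\rangle\langle S|+|S\rangle\langle D|\big)+\mathcal H,\qquad
\mathcal H=Q\big[\Lambda(S_{1z}+S_{2z})-\delta S_{2z}+A\,\mathbf I\cdot\mathbf S_1\big]Q, \tag{4}
$$

with $\Lambda=\omega_1-\omega_I$ and $\delta=\omega_1-\omega_2$. We will need the action of $\mathcal H$ on the separated singlet:

$$
\mathcal H|S,m\rangle=\frac{\delta+Am}{2}|T_0,m\rangle+\frac{A}{2\sqrt2}\Big(c_+|T_-,m+1\rangle-c_-|T_+,m-1\rangle\Big), \tag{5}
$$

where $c_\pm^2=I(I+1)-m(m\pm1)$.

We denote by $\mathcal K_m$ the space spanned by $|D,m\rangle$ and the vectors $\mathcal H^k|S,m\rangle$, $k\ge0$. Variations of $\Delta$ and $t$ never take the system out of this space. The vector in Eq. (5) is nonzero and orthogonal to $|S,m\rangle$, so $\mathcal K_m$ has dimension $d_m\ge3$.

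For $I=1/2$, $\mathcal H$ is easily diagonalized, because it conserves $S_{2z}$. In each sector there is one state with electron 1 parallel to the target. The other two states have them antiparallel, and on these $\mathcal H$ acts as

$$
\pm\frac{\Lambda-\delta}{2}-\frac A4+\frac\Lambda2\sigma_z+\frac A2\sigma_x . \tag{6}
$$

Here the sign is that of $m$, and $\sigma_z=1$ means that electron 1 is up. With $\Omega=\sqrt{\Lambda^2+A^2}$, the three energies in sector $m=\pm1/2$ are

$$
\frac A4\pm\frac\delta2,\qquad \pm\frac{\Lambda-\delta}{2}-\frac A4+\frac\Omega2,\qquad \pm\frac{\Lambda-\delta}{2}-\frac A4-\frac\Omega2 . \tag{7}
$$

## 4. Measurement Procedure

The system rests at a bias where $-\Delta$ is much larger than $kT$, $t$ and the spin energies. Both electrons are then on the donor. This preparation depends on the donor binding energy and not on the Zeeman energy. We neglect the small admixture $t/|\Delta|$ of separated states at rest. Alternatively, $|D,m\rangle$ may be understood as the single low-lying eigenstate of sector $m$ at that bias.

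A *cycle* consists of a bias waveform that ends at the rest bias, followed by a SET reading. A *trial* consists of cycles repeated until the SET finds both electrons on the donor. The value of $m$ is inferred from the readings collected in one or more trials. Readings may also be taken in the middle of a waveform.

The procedure differs from the usual one only in what is done with a blocked pair. It is not replaced from a reservoir. It is kept and returned to the donor.

## 5. Effect of Fluctuations

We include the SET, the phonons and the control electronics in a single environment, with total Hamiltonian

$$
H_{\rm tot}=H+\sum_aO_a\otimes B_a+H_{\rm env},\qquad [O_a,F_z]=0 . \tag{8}
$$

The operators $B_a$ act on the environment, and any term may depend on time. The allowed $O_a$ include:

* $P$, through which the SET, charge noise and strain act on $\Delta$;
* the tunneling operator, which describes fluctuations of $t$;
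* $Q\,\mathbf I\cdot\mathbf S_1Q$, which describes fluctuations of $A$ and the resulting cross relaxation;
* the $z$ component of each spin, which describes longitudinal field and $g$ factor noise.

We make no assumption about the strength, memory or temperature of the environment. Feedback is included, since the electronics may choose each pulse from the earlier readings.

Let $U$ be the evolution operator, and let $|e\rangle$ be the initial state of the environment, purified if necessary. Since $U$ commutes with $F_z$, the state $U|D,m\rangle|e\rangle$ lies in sector $m$. By Eq. (3), *that sector contains only one state with both electrons on the donor*. Therefore

$$
PU|D,m\rangle|e\rangle=|D,m\rangle|e_m\rangle \tag{9}
$$

for some environment vector $|e_m\rangle$.

Let $\Pi_r$ project the environment onto a record $r$ of readings. When the pair is back on the donor, the unnormalized density matrix of the target has changed according to

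$$
\rho_{mm'}\;\longrightarrow\;\langle e_{m'}|\Pi_r|e_m\rangle\,\rho_{mm'} . \tag{10}
$$

The populations are multiplied by the probabilities of the record, as in Bayes' rule, and no population passes from one value of $m$ to another. The probability of a flip is exactly zero.

A wrong SET reading during the measurement does no harm, because it only changes which pulses are applied. The last reading, which confirms the return, must be reliable. It can be made as long as desired, since $|D\rangle$ is stable at the rest bias.

## 6. Return to the Singlet State

Equation (10) would be of little use if the pair could remain blocked indefinitely. There are two ways of ensuring that it does not.

The first is to wait. At the rest bias, phonon emission takes $|S\rangle$ to $|D\rangle$ at some rate $\Gamma>0$. Until this happens, the separated pair evolves under $\mathcal H-\tfrac i2\Gamma|S\rangle\langle S|$. If $\psi$ is a normalized eigenvector of this operator in $Q\mathcal K_m$, with eigenvalue $z$, then

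$$
{\rm Im}\,z=-\tfrac12\Gamma\,|\langle S,m|\psi\rangle|^2 . \tag{11}
$$

Were $z$ real, $\psi$ would be orthogonal to $|S,m\rangle$, and hence an eigenvector of $\mathcal H$. It would then be orthogonal to every $\mathcal H^k|S,m\rangle$, which is impossible in $Q\mathcal K_m$. All eigenvalues therefore have negative imaginary parts, and every state in $\mathcal K_m$ returns to the donor with probability one. The hyperfine or exchange coupling itself lifts the blockade.

The second way is to repeat the cycle, and it needs no relaxation. Let $\Phi_k$ be the quantum channel describing cycle $k$ within a sector. We allow the $\Phi_k$ to form any stationary random sequence, so that slow drifts are included. The map $T_k(\rho)=Q\,\Phi_k(\rho)\,Q$ describes a cycle that ends with the pair still separated. We assume that

$$
T_k(1)\le Q, \tag{12}
$$

where $1$ is the identity on the sector.

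This condition holds with equality for any waveform subject to classical noise and dephasing, since such evolution maps the identity to itself. It still holds if relaxation to $|D\rangle$ follows. In that case $T_k(1)=KK^\dagger$, where $K$ is the contraction generated on the separated states by the non-Hermitian operator above.

Equation (12) states that $Q\ge T_k(P)+T_k(Q)$. The maps $T_k$ preserve operator inequalities, so we may substitute this relation into itself $M$ times, going backward in $k$:

$$
Q\;\ge\;\sum_{k=1}^{M}T_0T_{-1}\cdots T_{1-k}(P). \tag{13}
$$

We now take the trace and average over the noise. Let $N$ be the number of cycles in a trial. By stationarity, term $k$ of the sum becomes the probability that $N>k$. Since ${\rm Tr}\,Q=d-1$,

$$
\langle N\rangle=1+\sum_{k\ge1}{\rm Prob}(N>k)\;\le\;d\;\le\;5 . \tag{14}
$$

The bound does not depend on $A$, the field or the waveform. A state that is slow to leave is also rarely entered. Equation (14) is a form of the quantum recurrence theorem, known for a fixed unitary [12] and for a fixed unital channel [13].

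## 7. Measurement of an Electron Spin

It remains to show that the readings depend on $m$. Consider a cycle in which the electrons are separated, held apart for a time $\tau$, and brought together again. We take the usual idealization of such a pulse. Each passage interchanges $|D\rangle$ and $|S\rangle$ in a time short compared with the spin precession, and tunneling is negligible in between.

The probability that the first cycle ends on the donor is $p_\pm=|\langle S,m|e^{-i\mathcal H\tau}|S,m\rangle|^2$, for $m=\pm1/2$. The singlet has equal weight in the parallel state and in one of the antiparallel states. Equations (6) and (7) then give

$$
p_+=\tfrac14\big|1+e^{iA\tau/2}w\big|^2,\qquad p_-=\tfrac14\big|1+e^{iA\tau/2}w^*\big|^2, \tag{15}
$$

where

$$
w=e^{i(\delta-\Lambda/2)\tau}\left(\cos\frac{\Omega\tau}{2}+i\frac\Lambda\Omega\sin\frac{\Omega\tau}{2}\right). \tag{16}
$$

The contrast is

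$$
C=|p_--p_+|=\left|\sin\frac{A\tau}{2}\;{\rm Im}\,w\right| . \tag{17}
$$

For $|\Lambda|\gg|A|$ this reduces to $|\sin(A\tau/2)\sin\delta\tau|$, the controlled phase signal used in Ref. [3].

The opposite limit, $\Lambda=0$, is the worst case for Eq. (1). It is also the natural case for two interface electrons with the same $g$ factor. Here $C=\frac12|\sin A\tau\,\sin\delta\tau|$. The $g$ factors of the donor and interface states differ by about $3.5\times10^{-3}$ [1], so $|\delta|/h\approx50$ MHz at 1 T. Choosing $A=|\delta|$ and $A\tau=\pi/2$, which means $\tau\approx5$ ns, we find return probabilities of $1/8$ and $5/8$.

By Eq. (6), the target has been flipped at the end of the first cycle with probability

$$
\frac{A^2}{2\Omega^2}\sin^2\frac{\Omega\tau}{2}, \tag{18}
$$

which is $1/4$ in this example. Replacing the pair from a reservoir would make the flip permanent. Completing the trial undoes it, at a cost of no more than four cycles on average.

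Every trial starts from the same state $|D,m\rangle$. The trials are therefore independent, provided that any noise is independent from cycle to cycle. In $n$ trials we count the fraction that end after one cycle, and compare it with $(p_++p_-)/2$. Hoeffding's inequality [14] states that the mean of $n$ independent variables in $[0,1]$ exceeds its expectation by $x$ or more with probability at most $e^{-2nx^2}$, and likewise from below. Setting $x=C/2$, we obtain

$$
P_{\rm wrong}\le e^{-nC^2/2},\qquad P_{\rm flip}=0,\qquad \langle\text{number of cycles}\rangle\le4n . \tag{19}
$$

In reservoir-based readout the flips accumulate, so the error passes through a minimum as $n$ grows [6]. Equation (19) has no such minimum. Imperfect pulses change $C$, but $P_{\rm flip}$ remains zero.

## 8. Measurement of a Nuclear Spin

The hyperfine coupling of $^{125}$Te is too large for sudden pulses to be convenient. A slow ramp can be used instead. It passes through the hyperfine anticrossing of the singlet with $T_-$, which is familiar from nuclear pumping in double dots [15].

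Let $E_\pm$ be the lowest of the energies (7) in each sector. For $\Lambda>0$ and $\delta=0$ their difference is

$$
E_+-E_-=\min\left(\Lambda,\;\frac{\Lambda+\Omega+A}{2}\right)\ge\frac\Lambda2 . \tag{20}
$$

A nonzero $\delta$ changes this difference by at most $|\delta|$. We ramp the bias to the middle of the window, $\Delta=(E_++E_-)/2$, and write $G=(E_+-E_-)/2$.

The ground state of $H'$ in $\mathcal K_m$ is nondegenerate at every bias, so a slow ramp follows it. Its energy $E$ lies below both $\Delta$ and $E_\pm$. The state is proportional to $|D\rangle-t(\mathcal H-E)^{-1}|S\rangle$, with

$$
\Delta-E=t^2\langle S|(\mathcal H-E)^{-1}|S\rangle . \tag{21}
$$

The ratio of the probability that the pair is separated to the probability that it is on the donor is

$$
R=t^2\langle S|(\mathcal H-E)^{-2}|S\rangle . \tag{22}
$$

For $m=+1/2$ we have $\mathcal H-E\ge G$ on the separated states, so $R\le t^2/G^2$. For $m=-1/2$, the Cauchy–Schwarz inequality and Eq. (21) give $R\ge(\Delta-E)^2/t^2\ge G^2/t^2$.

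The pair thus stays on the donor when the nucleus starts up, and separates when it starts down. In either ground state the weight of the other charge configuration is at most

$$
\frac{t^2}{t^2+G^2}. \tag{23}
$$

At 1 T, $G/h\ge13$ GHz, and for $t/h=1$ GHz this weight is below 0.6%. The two ground states differ by nearly the full SET signal. After the reading the ramp is reversed, and any population left behind is recovered by waiting, as in Sec. 6. For $m=-1/2$ the nucleus is almost completely flipped during the reading, and yet by Eq. (9) it is restored exactly.

A high temperature reduces the signal without damaging the spin. Suppose that the system reaches equilibrium within its sector, that $t$ is small, and that $\delta=0$. The probability of finding both electrons on the donor is then $(1+Z_\pm e^{\Delta/kT})^{-1}$, where

$$
Z_\pm=e^{-A/4kT}+2e^{A/4kT}\,e^{\mp\Lambda/2kT}\cosh\frac{\Omega}{2kT}. \tag{24}
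$$

The difference between the two probabilities is largest when $e^{-\Delta/kT}=\sqrt{Z_+Z_-}$, where it equals $\tanh[\frac14\ln(Z_-/Z_+)]$. This is positive at every finite temperature. At 1 T and 1.5 K, where the Zeeman energy is less than $kT$, it is about 0.15.

## 9. Extension to Projective Measurement of Any Spin

The waveforms above were chosen for simplicity. We now show that suitable waveforms give full contrast in a finite time, for every $I$ and for all parameters except $\Lambda=\delta=0$.

The exception is necessary. When $\Lambda=\delta=0$, both $H'$ and $P$ commute with all three components of the total spin. The total raising operator carries $|D,m\rangle$ into a multiple of $|D,m+1\rangle$, so the probability of every record is independent of $m$.

Suppose then that $\Lambda$ and $\delta$ are not both zero. We switch the bias between any two distinct values of $\Delta$. The two Hamiltonians span the same space as $P$ and $H_0$, where $H_0$ is $H'$ at $\Delta=0$. The argument follows the standard Lie algebra approach to controlling several systems with one field [16], and has three steps.

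*The bias controls each sector.* We orthogonalize $|D,m\rangle$, $|S,m\rangle$, $\mathcal H|S,m\rangle,\dots$ to obtain a basis $e_1,\dots,e_{d_m}$ of $\mathcal K_m$. In this basis $H_0$ is real and tridiagonal, with nonzero off-diagonal elements. Let $P_k=|e_k\rangle\langle e_k|$, and let $J_k$ be the block of $H_0$ whose row and column indices are at least $k$.

Assume that the real Lie algebra generated by $iP$ and $iH_0$ contains $iP_k$ and $iJ_k$, which is true for $k=1$. Their commutator is a nonzero multiple of $Y_k=|e_k\rangle\langle e_{k+1}|-|e_{k+1}\rangle\langle e_k|$. With $X_k=|e_k\rangle\langle e_{k+1}|+|e_{k+1}\rangle\langle e_k|$,

$$
[iP_k,Y_k]=iX_k,\qquad [iX_k,Y_k]=-2i(P_k-P_{k+1}). \tag{25}
$$

The algebra therefore contains $iP_{k+1}$. It also contains $iJ_{k+1}$, which differs from $iJ_k$ by multiples of $iP_k$ and $iX_k$. By induction it contains all the $iP_k$, $iX_k$ and $Y_k$, and these generate $u(d_m)$.

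*No two sectors are alike.* Let $\mu_k=\langle S,m|\mathcal H^k|S,m\rangle$. Equation (5) gives $\mu_1=0$ and

$$
\mu_2=\tfrac14\left[\delta^2+2\delta Am+A^2I(I+1)\right]. \tag{26}
$$

If $\delta=0$, it also gives

$$
\mu_3=\tfrac14\Lambda A^2m+A^3\langle S,m|(\mathbf I\cdot\mathbf S_1)^3|S,m\rangle . \tag{27}
$$

The first term follows from $c_-^2-c_+^2=2m$. The second is independent of $m$ by rotational invariance. Furthermore,

$$
\langle D,m|H_0^4|D,m\rangle=t^4+t^2\mu_2,\qquad \langle D,m|H_0^5|D,m\rangle=t^2\mu_3 . \tag{28}
$$

If $\delta\neq0$, the first of these quantities takes a different value for each $m$. If $\delta=0$, then $\Lambda\ne0$, and the second does.

*The bias controls all sectors independently.* We remove the trace of $P$ and of $H_0$ in each $\mathcal K_m$, which changes the evolution only by a phase in each sector. The resulting operators, multiplied by $i$, generate a subalgebra $\mathfrak g$ of $\bigoplus_m su(d_m)$. By the first step, $\mathfrak g$ projects onto every summand.

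A subalgebra of a compact Lie algebra is the direct sum of its center and simple ideals. Each $su(d_m)$ is simple, so each projection is an isomorphism on one of these ideals and vanishes on the others and on the center. If different sectors use different ideals, $\mathfrak g$ is the whole direct sum.

Otherwise two sectors $m$ and $m'$ have the same dimension $q$, and their generators are related by an automorphism of $su(q)$. Such an automorphism has the form $X\mapsto VXV^\dagger$ or $X\mapsto-VX^{T}V^\dagger$, with $V$ unitary.

* The second form is impossible. The traceless part of $P$ has one positive eigenvalue and $q-1\ge2$ negative ones, so it is not equivalent to its negative.
* The first form requires $V$ to map $|D,m\rangle$ to $|D,m'\rangle$ up to a phase, and to map $H_0$ in one sector to $H_0$ in the other up to an additive constant. The constant is zero, because $\langle D|H_0|D\rangle=0$ in both. The quantities (28) would then agree, contrary to the second step.

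Hence $\mathfrak g=\bigoplus_m su(d_m)$.

We now use the theorem of Jurdjevic and Sussmann [17]. If two elements generate the Lie algebra of a compact connected group, then every group element is a finite product of their exponentials with nonnegative times. A finite sequence of bias steps can therefore apply *any chosen unitary in each $\mathcal K_m$*, up to a phase in each.

Let $\mathcal M$ be any set of values of $m$. We choose a waveform that leaves $|D,m\rangle$ on the donor for $m\in\mathcal M$, and otherwise takes it to an eigenvector of $\mathcal H$ in $Q\mathcal K_m$. The charge is read at a bias where tunneling is negligible, and a second waveform reverses the first. For an ideal charge reading, the two outcomes act on the target as

$$
\sum_{m\in\mathcal M}e^{i\varphi_m}|m\rangle\langle m|,\qquad \sum_{m\notin\mathcal M}e^{i\varphi_m}|m\rangle\langle m| , \tag{29}
$$

with known phases $\varphi_m$. This is a projective measurement, and it preserves coherence within each outcome. Successive halving determines $m$ in $\lceil\log_2(2I+1)\rceil$ readings.

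The proof shows that the waveforms exist, but does not bound their duration. If they are applied inaccurately, the contrast falls and the pair may have to be recovered as in Sec. 6. The target is still not flipped.

## 10. Scattering between Different Sectors

Only processes that change $F_z$ can damage the target. Static spin orbit coupling is one of them. For a nuclear target its effect can be cancelled exactly, in either of two ways.

The first way applies to a disordered interface within the two-site model. By time reversal symmetry, the tunneling matrix between the donor and interface Kramers doublets is $t$ times a spin rotation. We absorb this rotation into the definition of the interface spin. Its Zeeman term becomes $\mu_B(\mathsf g\mathbf B)\cdot\mathbf S_2$, where $\mathsf g$ is a real $3\times3$ matrix that need not be symmetric. We assume that $\mathsf g$ is independent of bias, and that the deep donor keeps its isotropic $g$ factor and hyperfine coupling.

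A real $3\times3$ matrix always has a real eigenvector. With $\mathbf B$ along that eigenvector, the Hamiltonian has precisely the form (2), and all our results apply. This orientation is the "magic direction" of Sen *et al.* [18].

The second way applies to a symmetric device with $I=1/2$, and needs no effective model. A substitutional donor below an ideal (001) interface has $C_{2v}$ symmetry. A field along [001] preserves the twofold rotation, and a field along [110] preserves the mirror plane normal to it. The surviving operation commutes with the full Hamiltonian at every bias, including all valleys, spin orbit terms and anisotropic hyperfine terms.

This operation rotates the nuclear spin by $\pi$ about $\mathbf B$. The electronic ground state is nondegenerate, so $|D,+\frac12\rangle$ and $|D,-\frac12\rangle$ have eigenvalues of opposite sign. Each eigenspace thus contains exactly one of them. This is all that was used to obtain Eq. (9), which therefore holds for all waveforms and fluctuations that share the symmetry.

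Spin lattice relaxation and $^{29}$Si nuclei are not removed by either method. Suppose that each cycle independently suffers an arbitrary fault with probability $\varepsilon$. The run coincides with an ideal one until the first fault, so the probability of any fault is at most $\varepsilon$ times the mean number of cycles in an ideal run. Equation (19) becomes

$$
P_{\rm wrong\ or\ flip}\le e^{-nC^2/2}+4n\varepsilon . \tag{30}
$$

At fixed contrast the best choice of $n$ gives an error of order $\varepsilon\ln(1/\varepsilon)$. The ionization shock $s^2$ does not appear.

We finally estimate the residual error for the ramp of Sec. 8. These figures are order-of-magnitude estimates and not bounds. The allowed anticrossing has matrix element $ts/\sqrt2$, about 45 MHz in frequency units at 1 T. Let its Landau–Zener exponent be $L$. A ramp of about 2 µs across the window gives $L\approx5$.

A transverse Zeeman energy $b_\perp$ acting on one electron opens a forbidden anticrossing, whose matrix element is smaller by a factor of about $b_\perp/|A|$. The error per passage is then about $L(b_\perp/A)^2$.

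* With the $g$ anisotropy of $10^{-3}$ quoted in Ref. [1], a misalignment of 1° gives $b_\perp/h\approx0.25$ MHz and an error of $2\times10^{-8}$.
* For $^{29}$Si we take $b_\perp/h$ to be the 30 MHz line width of Te$^+$ [1]. The error is $3\times10^{-4}$ in natural Si, and $3\times10^{-7}$ after thousandfold isotopic depletion.

A complete measurement in enriched Si should thus flip the nucleus with probability of order $10^{-6}$, compared with $4\times10^{-3}$ for one ionization. In natural Si the gain would be small.

## 11. Experimental and Materials Issues

The essential requirement is that no electron be exchanged with a reservoir during a measurement, since it could carry spin away. The deep Te levels and the insulating layers of Ref. [1] are well suited to this.

Nothing in Secs. 5, 6 and 9 is specific to Te. Any two electron system with one doubly occupied singlet will serve, including a double quantum dot or the dot–donor system of Ref. [19]. For $^{31}$P at 1 T, Eq. (1) is only $4\times10^{-6}$, and the main benefit would be access to low fields. For $^{125}$Te and for exchange-coupled electrons, Eq. (1) is large at ordinary fields.

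Real interfaces may have stronger spin orbit coupling than we assumed in our estimate, and would then require closer alignment of the field. For $I>1/2$, a quadrupole interaction that is not symmetric about $\mathbf B$ changes $F_z$. Flips of this kind dominate in the $^{123}$Sb experiment of Ref. [6], and our procedure does not remove them.

The basic prediction can be tested in a triple dot like that of Ref. [3]. With $\Lambda$ small, the flip rate of the target should fall from the value in Eq. (18) to the background set by Sec. 10 when the reservoir reset is replaced by repetition of the cycle.

## 12. Conclusion

We have shown that the flip-flop part of the exchange or hyperfine interaction places no limit on the nondemolition measurement of a single spin. A two electron system that leaves from a singlet and comes back to it cannot retain any angular momentum, and we have proved that it can always be made to come back. Its readings determine the spin whenever the three Zeeman splittings are not all equal, and a suitable bias waveform makes the measurement projective.

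The device of Kane *et al.* can therefore measure a spin without polarized electrons and without ionization shock. Within the model, the only remaining flips are caused by interactions that fail to conserve the spin along the field. These can be reduced by orienting the field and by isotopic purification.

## References

[1] B. E. Kane, N. S. McAlpine, A. S. Dzurak, R. G. Clark, G. J. Milburn, H. B. Sun, and H. Wiseman, Phys. Rev. B **61**, 2961 (2000); arXiv:cond-mat/9903371.

[2] J. J. Pla *et al.*, Nature **496**, 334 (2013).

[3] T. Nakajima *et al.*, Nat. Nanotechnol. **14**, 555 (2019); arXiv:1904.11220.

[4] J. Yoneda *et al.*, Nat. Commun. **11**, 1144 (2020); X. Xue *et al.*, Phys. Rev. X **10**, 021006 (2020).

[5] B. Joecker, H. G. Stemp, I. Fernández de Fuentes, M. A. I. Johnson, and A. Morello, Phys. Rev. B **109**, 085302 (2024); arXiv:2307.14103.

[6] A. Vaartjes *et al.*, arXiv:2511.10978.

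[7] L. Bulaevskii, M. Hruška, A. Shnirman, D. Smith, and Yu. Makhlin, Phys. Rev. Lett. **92**, 177001 (2004); arXiv:cond-mat/0312274.

[8] A. Shimizu and K. Fujita, arXiv:quant-ph/9804026.

[9] P. Wang, W. Yang, and R. Liu, arXiv:2208.11496.

[10] S. K. Gorman, M. A. Broome, W. J. Baker, and M. Y. Simmons, arXiv:1509.05407.

[11] J. Mielke, J. R. Petta, and G. Burkard, PRX Quantum **2**, 020347 (2021).

[12] F. A. Grünbaum, L. Velázquez, A. H. Werner, and R. F. Werner, Commun. Math. Phys. **320**, 543 (2013); arXiv:1202.3903.

[13] P. Sinkovicz, Z. Kurucz, T. Kiss, and J. K. Asbóth, Phys. Rev. A **91**, 042108 (2015); arXiv:1411.0568.

[14] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[15] J. R. Petta *et al.*, Phys. Rev. Lett. **100**, 067601 (2008).

[16] G. Turinici, V. Ramakrishna, B. Li, and H. Rabitz, J. Phys. A **37**, 273 (2004).

[17] V. Jurdjevic and H. J. Sussmann, J. Differential Equations **12**, 313 (1972).

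[18] A. Sen, G. Frank, B. Kolok, J. Danon, and A. Pályi, Phys. Rev. B **108**, 245406 (2023); arXiv:2307.02958.

[19] P. Harvey-Collard *et al.*, Nat. Commun. **8**, 1029 (2017).
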